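\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{CS}{Corato--Sa\"idi}
\newtheorem*{Mao}{Mao}
\newtheorem*{Exact}{Exact $m$-step Hom-Form}
\newtheorem*{Prol}{Pro-$l$ Hom-Form}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
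\numberwithin{equation}{section}

\title{The Exact $m$-step Solvable Hom-Form for Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ and $L$ be number fields and $m\ge3$. We determine all open homomorphisms $G_K^m\to G_L^m$ between their maximal $m$-step solvable Galois groups, with no local condition and no loss of steps. Each one is, in a unique way, a homomorphism induced by a field embedding followed by an explicit twist. We deduce exactly how much of such a homomorphism is field-theoretic, and we compute $\Out(G_L^m)$. We also exhibit functorial $3$-step solvable quotients of absolute Galois groups between which every open homomorphism is induced by a unique field embedding.
\end{abstract}

\section*{Notation and Definitions}
\begin{itemize}
\item Algebraic extensions of $\Q$ lie in a fixed algebraic closure $\Qb$. An embedding of such a field $M$ is an embedding into $\Qb$, and $\cE(M)$ is the profinite set of these. The letters $K,L$ denote number fields, and $l$ a prime number.
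\item Homomorphisms of profinite groups are continuous. We call one open if its image is open.
\item $G(E/F)$ is the Galois group of $E/F$, and $G_F=G(\Qb/F)$. We put $K_0=K$, $K_{m+1}=K_m^{\ab}$ and $G_K^m=G(K_m/K)$. Every homomorphism $G_K\to G_L^m$ factors through $G_K^m$, and we identify the two maps.
\item $E^{(l)}$ is the maximal abelian pro-$l$ extension of $E$, and $E^{(l,2)}=(E^{(l)})^{(l)}$.
\item $L_m^\natural$ is the composite of the fields $L_{m-2}^{(l,2)}$ for all $l$. It is the largest pronilpotent extension of $L_{m-2}$ in $L_m$, and it contains $L_{m-1}$.
\item $\chi:G_\Q\to G_\Q^{\ab}=\widehat\Z^\times$ is the cyclotomic character, and $\chi_l$ is its component in $\Z_l^\times$. Both are defined on $\cE(M)$ whenever $M\supseteq\Q^{\ab}$.
\item For a prime $v$ of $\Qb$, we write $G_v\subset G_\Q$ for its decomposition group and put $G_{F,v}=G_F\cap G_v$. If $v$ is above $p$, then $\Delta_p=\chi(G_v)\cong\Z_p^\times\times\widehat\Z$.
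\item If $M/L$ is Galois and $\tau\in\cE(M)$ satisfies $\tau(L)\subseteq K$, then $\tau^*:G_K\to G(M/L)$ is the open homomorphism $g\mapsto\tau^{-1}g\tau$.
\item Let $M\subseteq\Omega$ be Galois over $L$, and let $\sigma:G_K\to G(\Omega/L)$ be a homomorphism. We say that $\tau\in\cE(M)$ \emph{induces $\sigma$ on $M$} if $g\tau=\tau\sigma(g)$ on $M$ for all $g\in G_K$. This forces $\tau(L)\subseteq K$.
\end{itemize}

\section*{Introduction}

By the theorem of Neukirch and Uchida \cite{Neu,U1}, every isomorphism $G_K\to G_L$ comes from a unique isomorphism of fields. Sa\"idi and Tamagawa \cite{ST} proved that an isomorphism $G_K^{m+3}\to G_L^{m+3}$ is induced on $L_m$ by an isomorphism of fields. Uchida \cite{U2} conjectured that every open homomorphism $G_K\to G_L$ is induced by an embedding, and proved this under a local condition. The first finite-step version of his result is \cite[Theorem 6.1]{CS}.

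\begin{CS}
Let $m\ge2$, and let $\sigma:G_K^{m+3}\to G_L^{m+3}$ have image containing $G(L_{m+3}/L_{m-1})$. Suppose that, for every $l$, the resulting map $G_K^m\to G_L^m$ is injective on the $l$-Sylow subgroups of the decomposition groups at finite primes not above $l$. Then this map is open, and a unique embedding induces $\sigma$ on $L_m$.
\end{CS}

Hoshi \cite{Ho} reduced Uchida's conjecture to the identity $\chi\circ\sigma=\chi$, and Mao and Sa\"idi \cite{MS} gave a finite-step form of this reduction. The conjecture was proved in \cite{OAI}. Building on that proof, Mao obtained the following \cite[Theorem 1]{Mao}.

\begin{Mao}
Let $m\ge2$, and let $\sigma:G_K^{m+2}\to G_L^{m+2}$ have open image in $G_L^2$. Then a unique embedding induces $\sigma$ on $L_m$.
\end{Mao}

These theorems describe only a quotient of the given homomorphism, and they do not apply to homomorphisms $G_K^3\to G_L^3$. Embeddings alone cannot describe the whole homomorphism: as Mao observes, the finite-step groups have automorphisms which do not come from fields. Our aim is to determine the homomorphism itself.

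Let $m\ge3$ and $B=G(L_{m-1}/L_{m-2})$. Consider the ring
\[
\cZ=\prod_l\ \prod_{\xi\ne1}\Z_l[\xi],
\]
where $\xi$ runs over the non-trivial characters $B\to\Qb_l^\times$ of finite order prime to $l$, up to conjugacy over $\Q_l$. The group $G_L^m$ acts on $\cZ$ through conjugation on $B$. We show in Section 5 that $R=G(L_m/L_m^\natural)$ is a $\cZ$-module and has a complement $H$ in $G_L^m$. Fix $H$. For $u\in\cZ$, the formula
\[
t_u(rh)=(ur)h\qquad(r\in R,\ h\in H)
\]
defines an endomorphism of the stabiliser of $u$ in $G_L^m$, which we call a \emph{twist}. Our main result is the following (Theorems \ref{natural} and \ref{main}, and Proposition \ref{maximal}).

\begin{Exact}
Let $K,L$ be number fields and $m\ge3$.
\begin{enumerate}
\item The open homomorphisms $G_K^m\to G_L^m$ are exactly the maps $t_u\circ\tau^*$, where $\tau:L_m\hookrightarrow K_m$ satisfies $\tau(L)\subseteq K$ and $u\in\cZ^\times$ is fixed by the image of $\tau^*$. The pair $(\tau,u)$ is unique.
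\item Every open homomorphism $\sigma:G_K^m\to G_L^m$ is induced on $L_m^\natural$ by a unique embedding. If $m\ge4$, it suffices that $\chi\circ\sigma$ be open.
\item With $K$ allowed to vary, \textup{(2)} is false for every strictly larger Galois extension of $L$ in $L_m$.
\end{enumerate}
\end{Exact}

Thus, in the theorem of Corato and Sa\"idi, the embedding extends beyond $L_{m+2}$, to $L_{m+3}^\natural$, and in Mao's theorem it extends to $L_{m+2}^\natural$. Part (1) seems to be new even for isomorphisms. It gives
\[
\Out(G_L^m)\cong(\cZ^\times)^{G_L^m}\rtimes\Aut(L)\qquad(m\ge3).
\]
The case $m=2$ is not settled here.

The twists arise from the interaction of different prime numbers in the last two steps. If these two steps are pro-$l$, the Hom-Form holds with no correction at all (Theorem \ref{prol}).

\begin{Prol}
Let $E/L$ be any Galois extension containing $\Q^{\ab}$, and $l$ any prime number. Every open homomorphism $G_K\to G(E^{(l,2)}/L)$ is induced by a unique embedding of $E^{(l,2)}$.
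\end{Prol}

For example, $\mathcal G_K=G((K\Q^{\ab})^{(l,2)}/K)$ is a quotient of $G_K^3$, and the embeddings $L\hookrightarrow K$ correspond bijectively to the conjugacy classes of open homomorphisms $\mathcal G_K\to\mathcal G_L$. This fails with one pro-$l$ step instead of two (Remark \ref{onestep}). Taking $E$ solvably closed recovers the theorem of \cite{OAI}. Taking for $E$ the maximal pro-$l$ extension of $L\Q^{\ab}$ extends to homomorphisms an isomorphism theorem of Karshon and Shusterman \cite{KS}.

Section 1 adapts the local theory of \cite{Neu,U2,ST,CS}. Section 2 proves that $\chi\circ\sigma=\chi$. The idea of comparing Frobenius values of additive $l$-adic characters by transcendence theory is taken from \cite{OAI}, and is also used in \cite{Mao}; see \cite{Em} for earlier results on such values. We apply it to Dirichlet characters of $p$-power order at the target primes $p$. This matches residue characteristics directly, and is the reason that three steps suffice. The passage from the cyclotomic character to an embedding follows the plan of \cite{Ho}, but our method is different. In Section 3 we show that $\sigma$ acts on Kummer classes by integration against a measure on a space of embeddings, and that this measure controls the last step of $\sigma$. In Section 4 the measure is concentrated at one point. In Sections 5 and 6 it gives the pair $(\tau,u)$.

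None of the anabelian theorems above is used in the proofs. We rely on class field theory and Galois cohomology, as in \cite{NSW}, and on the two transcendence results stated in Theorem \ref{trans}.

\section{Construction of a partial mapping of primes}

In this section and the next, we fix $l$ and put $M_0=(\Q^{\ab})^{(l)}$ and $\Gamma=G(M_0/\Q)$. We assume that $K/\Q$ is Galois, and consider a homomorphism
\[
\sigma:G_K\to G(M_0^{(l)}/\Q(\sqrt{-1})).
\]
We write $\bar\sigma:G_K\to\Gamma$ for its projection, and $\psi=\chi\circ\sigma$. We assume that \emph{the $l$-Sylow subgroup of $\psi(G_K)$ is not topologically finitely generated}.

Let $F$ be a number field, $v$ a prime above $p\neq l$, and $P$ an $l$-Sylow subgroup of $G_{F,v}$. Recall that the inertia subgroup of $P$ is $J=P\cap\ker\chi_l$, that $J\cong P/J\cong\Z_l$, and that $P$ acts on $J$ through $\chi_l$. So $J$ is its own centraliser in $P$, and $[P,P]$ is open in $J$. The group $P$ acts faithfully on the subfield $\Q(\mu_{l^\infty},p^{1/l^\infty})$ of $M_0$. Finally, $P$ is a Poincar\'e group of dimension $2$, so $H^2(P,\F_l)$ is non-zero and restricts to zero on every proper closed subgroup.

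\begin{lemma}\label{torsion}
The group $G(M_0/\Q(\sqrt{-1}))$ has no element of order $l$.
\end{lemma}
\begin{proof}
Let $x^l=1$ in this group. Then $x$ fixes $\mu_{l^\infty}$. Let $k$ be the fixed field of $x$ in $\Q^{\ab}$, so that $\Q^{\ab}\subseteq k^{(l)}\subseteq M_0$. By Kummer theory $G(k^{(l)}/k)=\Hom(k^\times,\Z_l(1))$ is torsion-free, so $x$ fixes $k^{(l)}$. Hence $k=\Q^{\ab}$ and $x=1$.
\end{proof}

\begin{proposition}\label{local}
Let $v\nmid l$ be a finite prime of $\Qb$, and $P$ an $l$-Sylow subgroup of $G_{K,v}$ with inertia subgroup $J$. Suppose that $\psi(J)\ne1$. Then there is a prime $w$ of $\Qb$, above a prime number $p\ne l$, such that:
\begin{enumerate}
\item $\bar\sigma(P)$ lies in the image $D_w$ of $G_w$ in $\Gamma$;
\item $\chi_l\circ\sigma=\chi_l$ on $P$;
\item $\psi(G_{K,v})\subseteq\Delta_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{torsion}, $\bar\sigma$ is injective on $J$. Its kernel on $P$ therefore centralises $J$, and is trivial. Put $\bar P=\bar\sigma(P)$, and let $k\subset M_0$ be its fixed field. Then $\mu_l\subset k$, and $\sigma|_P$ provides a section of $G(M_0^{(l)}/k)\to\bar P$.

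Let $0\ne x\in H^2(\bar P,\F_l)$, and let $\widetilde P$ be the corresponding central extension of $\bar P$. Suppose that $x$ inflates to zero on $G_k$. Then $G_k\to\bar P$ lifts to $\widetilde P$. The lift maps $G_{M_0}$ into $\F_l$, so it factors through $G(M_0^{(l)}/k)$. Composing with the section splits $\widetilde P$, a contradiction.

Thus $x$ gives a non-zero Brauer class of $k$. The Hasse principle, which passes to infinite algebraic extensions by compactness, gives a prime $w$ such that $x$ is non-zero on $G_k\cap G_w$. So $x$ is non-zero on $\bar P\cap D_w$. This proves (1), and shows that $w$ is above a prime number $p$. As the Brauer group of $k_w$ has $l$-torsion, $[k_w:\Q_p]=[D_w:\bar P]$ is not divisible by $l^\infty$. Hence $\bar P$ is open in an $l$-Sylow subgroup of $D_w$. If $p=l$, this Sylow subgroup has $\Z_l^2$ as a quotient, whereas $\bar P^{\ab}$ has rank one. So $p\ne l$. Now both $P$ and $\bar P$ act on their commutator subgroups through $\chi_l$, which proves (2).

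The $l$-Sylow subgroup of $\Gamma$ is normal, so $\bar P$ is normal in $\bar\sigma(G_{K,v})$. For $g$ in the latter group, $\bar P$ therefore fixes both primes $w$ and $gw$ of $M_0$. Suppose that they differ on a number field $F\subset\Q^{\ab}$. Given $n$, choose $a\in F^\times$ such that $a/p$ is an $l^n$-th power in $F_w$ and $a$ is an $l^n$-th power in $F_{gw}$. The group $[\bar P,\bar P]$ fixes $\Q^{\ab}$, $w$ and $gw$. It therefore fixes the $l^n$-th roots of $a/p$ and of $a$, hence those of $p$. As $n$ is arbitrary, $[\bar P,\bar P]=1$, which is false. So $w$ and $gw$ agree on $\Q^{\ab}$, which proves (3).
\end{proof}

\begin{definition}
For each prime of $K$ to which Proposition \ref{local} applies, we fix one prime $v$ above it and one prime $w$ as in the proposition. We call $(v,w)$ a \emph{linked pair}, and write $q$ and $p$ for the residue characteristics of $v$ and $w$ respectively.
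\end{definition}

\begin{lemma}\label{infinite}
Infinitely many $p$ occur in linked pairs.
\end{lemma}
\begin{proof}
The quotient of the $l$-Sylow subgroup of $G_K^{\ab}$ by the images of all the groups $J$ is finitely generated, by class field theory. Each non-trivial $\psi(J)$ lies in the $l$-Sylow subgroup of $\Delta_p$ for the corresponding $p$, and this group is finitely generated. So finiteness would contradict our assumption on $\psi(G_K)$.
\end{proof}

\section{Compatibility with the cyclotomic character}

We now show that $\psi=\chi$. Fix an embedding $\Qb\subset\Qb_l$. Let $\mathcal U$ be the group of algebraic numbers which are units at all primes above $l$, and put $V=\Qb\otimes_\Z\mathcal U$, with $G_\Q$ acting on the second factor. The $l$-adic logarithm gives a $\Qb$-linear map $\log:V\to\Qb_l$.

\begin{theorem}\label{trans}
\begin{enumerate}
\item \textup{(Baker--Brumer \cite{Br})} The map $\log:V\to\Qb_l$ is injective.
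\item \textup{(Roy \cite[Corollary 1]{Roy}; see also \cite[Section 2]{Mak})} Let $X$ be an $s\times n$ matrix with entries in $\log V$, where $s,n\ge1$. There are integers $1\le s'\le s$ and $0\le n'\le n$, and invertible matrices $Y_1,Y_2$ over $\Qb$, such that
\[
Y_1XY_2=\begin{pmatrix}X'&0\\ *&X''\end{pmatrix}
\quad\text{and}\quad \rank X\ge\frac{sn'}{s'+n'},
\]
where $X'$ has size $s'\times n'$.
\end{enumerate}
\end{theorem}

We use this through the following known consequence.

\begin{corollary}\label{hyperplane}
Let $c_1,\dots,c_s\in\Qb_l$ be linearly independent over $\Qb$. The solutions $(y_j)\in V^s$ of $\sum_jc_j\log y_j=0$ form a $\Qb$-vector space of dimension at most $s(s-1)$.
\end{corollary}
\begin{proof}
We use induction on $s$, starting from $s=0$. The logarithms of $n$ independent solutions are the columns of a matrix $X$ of rank at most $s-1$. In Theorem \ref{trans}(2) we then have $n'\le(s-1)s'$. The columns of $X''$ are independent over $\Qb$, and satisfy a relation of the same kind whose coefficients are the last $s-s'$ entries of $(c_j)Y_1^{-1}$. So $n-n'\le(s-s')(s-1)$, and $n\le s(s-1)$.
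\end{proof}

For a Galois number field $N$, put $V_N=\Qb\otimes(\mathcal U\cap N)$. Each $y\in V_N$ has a divisor $\sum y_\p\p$ with coefficients in $\Qb$. For $v$ above $q\ne l$, we choose $\pi_{N,v}\in V_N$ fixed by $G_v$ and with divisor $f^{-1}\cdot v|_N$, where $f$ is the residue degree. Such an element is obtained by averaging and rescaling a generator of a power of $v|_N$.

A homomorphism $\beta$ from $G_N$ to the additive group $\Qb_l$ is unramified outside $l$. Put $\langle\beta,y\rangle=\sum y_\p\beta(\Frob_\p)$. By class field theory, $\beta\mapsto\langle\beta,\cdot\rangle$ is a bijection onto the set of those maps
\[
y\longmapsto\sum_{\gamma\in G(N/\Q)}b_\gamma\log(\gamma y)\qquad(b_\gamma\in\Qb_l)
\]
which vanish on the global units. Evaluating at a Frobenius element shows that
\begin{equation}\label{slope}
\beta=\frac{\langle\beta,\pi_{N,v}\rangle}{\log q}\,\log\chi_l\qquad\text{on }G_{N,v}.
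\end{equation}
For a character $\theta$ of a finite group $C$, we write $e_\theta=|C|^{-1}\sum_{c\in C}\theta(c)^{-1}c$. We write $e_C$ for this idempotent when $\theta=1$.

\begin{proposition}\label{relation}
Let $k\supseteq K$ be a Galois number field, $\eta:\widehat\Z^\times\to\Qb^\times$ an odd character of finite order, and $\theta=\eta\circ\psi|_{G_k}$. Let $N\supseteq k$ be a Galois number field such that $\theta$ factors through $G(N/k)$, and put $G=G(N/\Q)$. There exist $s\le[k:\Q]$, elements $c_0=1,c_1,\dots,c_s$ of $\Qb_l$ linearly independent over $\Qb$, and $\rho_0,\dots,\rho_s\in\Qb[G]e_\theta$, such that
\begin{equation}\label{rel}
\sum_{j=0}^sc_j\log(\rho_j\pi_{N,v})=\frac{\log q}{\log p}\,\log z_w
\end{equation}
for every linked pair $(v,w)$. Here $z_w\in V$ is zero if $\eta(\Delta_p)\neq1$. Otherwise $z_w$ is an $\eta$-eigenvector for $G_\Q$ whose divisor is non-zero and supported above $p$.
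\end{proposition}
\begin{proof}
Let $F$ be the abelian field cut out by $\eta$. As $\eta$ is odd, $e_\eta$ kills the global units in $V_F$. So there is $\alpha:G_F\to\Qb_l$ with $\langle\alpha,y\rangle=\log(e_\eta y)$. It satisfies $\alpha(gxg^{-1})=\eta(\chi(g))\alpha(x)$ for $g\in G_\Q$, and it factors through $G(M_0/F)$. The element $z_w=e_\eta\pi_{F,w}$ has the stated properties.

Put $\beta=\alpha\circ\bar\sigma|_{G_N}$. Apply \eqref{slope} to $\beta$ at $v$ and to $\alpha$ at $w$. Since $\log\chi_l$ is non-zero on $P\cap G_N$, Proposition \ref{local}(1) and (2) give
\[
\langle\beta,\pi_{N,v}\rangle/\log q=\log z_w/\log p.
\]
We have $\langle\beta,gy\rangle=\theta(g)\langle\beta,y\rangle$ for $g\in G_k$. Therefore
\[
\langle\beta,y\rangle=\langle\beta,e_\theta y\rangle=\sum_\gamma b'_\gamma\log(\gamma e_\theta y),
\]
where $b'_\gamma\in\Qb_l$ and $\gamma$ runs over representatives of $G/G(N/k)$. Now expand the $b'_\gamma$ in a basis $1,c_1,\dots,c_s$ of the $\Qb$-space spanned by them and $1$.
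\end{proof}

\begin{proposition}\label{samechar}
Only finitely many $p$ occur in linked pairs with $q\ne p$.
\end{proposition}
\begin{proof}
Put $d=[K:\Q]$, $d^*=2^dd$ and $n=d^*(d^*+1)+1$. Each $q$ occurs in only finitely many linked pairs. If the statement is false, we can therefore choose $2^{d^*}(n+1)$ linked pairs with $q\ne p$ and $p\nmid d^*$, such that the $p$ are distinct and the $q$ are distinct.

Choose an odd quadratic character $\epsilon$ which is trivial on all these $\Delta_p$. Let $k$ be the Galois closure over $\Q$ of the extension of $K$ cut out by $\epsilon\circ\psi$. Its degree divides $d^*$. So there are $n+1$ of our pairs, say $(v_i,w_i)$ for $0\le i\le n$, such that all the $v_i$ have the same decomposition group in $G(k/\Q)$.

The $p_i$-Sylow subgroup of $\Delta_{p_i}$ is $\Z_{p_i}^2$. As $q_i\ne p_i$, the image of $G_{K,v_i}$ in it under $\psi$ is procyclic. Hence $\Delta_{p_i}$ has a character of order $p_i$ which is trivial on $\psi(G_{K,v_i})$. By the Grunwald--Wang theorem, there is a character $\xi$ of $\widehat\Z^\times$ of order $p_1\cdots p_n$ which restricts to these characters for $1\le i\le n$ and is trivial on $\Delta_{p_0}$.

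Apply Proposition \ref{relation} to $k$ and $\eta=\epsilon\xi$. The character $\theta=\xi\circ\psi|_{G_k}$ has order prime to $[k:\Q]$. By construction and Proposition \ref{local}(3), it is trivial on $G_{k,v_i}$ for $0\le i\le n$. Moreover $z_{w_0}\ne0$, while $z_{w_i}=0$ for $i\ge1$.

By Corollary \ref{hyperplane}, the $n$ tuples $(\rho_j\pi_{N,v_i})_j$ with $i\ge1$ are linearly dependent. Their divisors lie above distinct primes $q_i$. So for some $i\ge1$, every $\rho_j\pi_{N,v_i}$ has divisor zero. Writing $D_i\subseteq G$ for the decomposition group of $v_i$, this says that
\[
\rho_je_{D_i}=0\qquad(0\le j\le s).
\]
We claim that $\rho_je_{D_0}=0$ as well. This gives $\rho_j\pi_{N,v_0}=0$, and so $\log z_{w_0}=0$ by \eqref{rel}, contradicting Theorem \ref{trans}(1).

Let $G_\theta\subseteq G$ be the stabiliser of $\theta$, and put $C_h=D_h\cap G_\theta$ for $h=0,i$. The idempotent $e_\theta$ commutes with $G_\theta$, and $e_\theta\gamma e_\theta=0$ for $\gamma\notin G_\theta$. Hence $e_\theta e_{D_i}e_\theta=[D_i:C_i]^{-1}e_\theta e_{C_i}$. As $\rho_j=\rho_je_\theta$, we get $\rho_je_{C_i}=0$.

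The group $G_\theta/\ker\theta$ is a central extension of $G_\theta/G(N/k)$ by the image of $\theta$. These two groups have coprime orders, so it is their direct product. As $\theta$ is trivial on $G_{k,v_h}$, the image of $C_h$ meets the factor $\operatorname{im}\theta$ trivially, and so lies in the other factor. It is therefore determined by the image of $D_h$ in $G(k/\Q)$, which is the same for $h=0$ and $h=i$. Thus $e_\theta e_{C_0}=e_\theta e_{C_i}$, and $\rho_je_{D_0}=\rho_je_{C_0}e_{D_0}=0$.
\end{proof}

\begin{theorem}\label{cyclotomic}
We have $\psi=\chi$ on $G_K$.
\end{theorem}
\begin{proof}
By Lemma \ref{infinite} and Proposition \ref{samechar}, infinitely many odd $p$ occur in linked pairs with $q=p$. Let $\Sigma$ be a finite set of more than $d(d+1)$ of them, where $d=[K:\Q]$, and choose such a pair for each $p\in\Sigma$. Let $\Delta_\Sigma$ be the subgroup generated by the $\Delta_p$ with $p\in\Sigma$.

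Let $\eta$ be an odd character trivial on $\Delta_\Sigma$, and apply Proposition \ref{relation} with $k=K$. By \eqref{rel} and Corollary \ref{hyperplane}, the tuples
\[
(\rho_0\pi_{N,v}-z_w,\ \rho_1\pi_{N,v},\ \dots,\ \rho_s\pi_{N,v})
\]
are linearly dependent. The $z_w$ are linearly independent, as their divisors show. So $\rho_0V_N$ contains a non-zero $\eta$-eigenvector for $G_\Q$. But $\rho_0V_N$ lies in the sum of the eigenspaces of $G_K$ for the $G_\Q$-conjugates of $\theta$. Hence $\eta\circ\chi|_{G_K}$ is conjugate to $\theta$. Being invariant under conjugation, it equals $\theta=\eta\circ\psi$.

Odd characters trivial on $\Delta_\Sigma$ exist, so they generate all characters trivial on $\Delta_\Sigma$. Thus $\psi/\chi$ takes values in $\Delta_\Sigma$. The same holds for a second such set $\Sigma'$ disjoint from $\Sigma$, and $\Delta_\Sigma\cap\Delta_{\Sigma'}=1$ by the Grunwald--Wang theorem.
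\end{proof}

\section{The measure attached to a homomorphism}

In this section $M/L$ is any Galois extension containing $\Q^{\ab}$, and
\[
\sigma:G_K\to G(M^{(l)}/L)
\]
is a homomorphism with $\chi\circ\sigma=\chi$.

For a number field $N$, put $\widehat N=\varprojlim N^\times/N^{\times l^n}=H^1(G_N,\Z_l(1))$, written additively. No open subgroup of $G_\Q$ has non-zero invariants in $\Z_l(1)$, so the restriction maps between these groups are injective. Let $\cH$ be their union, and $[a]\in\cH$ the class of $a\in\Qb^\times$. It is represented by the cocycle $\kappa_{\mathbf a}(\gamma)=(\gamma a_n/a_n)_n$, where $\mathbf a=(a_n)$ is a compatible system of $l^n$-th roots of $a$.

For $a\in M^\times$ these roots lie in $M^{(l)}$. We may therefore define a homomorphism
\[
T=T_\sigma:M^\times\to\cH
\]
by letting $T(a)$ be the class of $\kappa_{\mathbf a}\circ\sigma$ on a small open subgroup of $G_K$. Observe that if $\tau\in\cE(M^{(l)})$, $g\tau=\tau\gamma$ and $\gamma a=a$, then
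\begin{equation}\label{transport}
\kappa_{\mathbf a}(\gamma)=\chi_l(\tau)^{-1}\kappa_{\tau\mathbf a}(g).
\end{equation}

A \emph{measure} on a profinite set is a finitely additive $\Z_l$-valued function on its open and closed subsets. A measure $\nu$ on $\cE(M)$ is thus a family of functions $\nu_F:\cE(F)\to\Z_l$, for the number fields $F\subset M$, compatible under summation along fibres. For $a\in F^\times$ we put
\[
\nu\cdot a=\nu_F\cdot a=\sum_{\tau\in\cE(F)}\nu_F(\tau)[\tau a].
\]

Let $N$ be a Galois number field containing $F$, and let $q$ split completely in $N$. We call $a\in F^\times$ \emph{$q$-generic} if it has valuation $1$ at one prime of $F$ above $q$ and valuation $0$ at the others.

\begin{lemma}\label{generic}
If $a$ is $q$-generic, the valuations of $\nu_F\cdot a\in\widehat N$ above $q$ determine $\nu_F$. In particular, the map $a\mapsto\nu\cdot a$ determines $\nu$.
\end{lemma}
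\begin{proof}
Let $\mathfrak Q$ be a prime of $N$ above $q$ which divides $a$. For $\gamma\in G(N/\Q)$, the valuation at $\gamma\mathfrak Q$ is $\nu_F(\gamma|_F)$.
\end{proof}

\begin{proposition}\label{span}
Let $F\subset M$ be a number field containing $L(\sqrt{-1})$, and let $a\in F^\times$. Then $T(a)\in\sum_{\tau\in\cE(F)}\Z_l[\tau a]$.
\end{proposition}
\begin{proof}
Choose a Galois number field $N\supseteq KF$ such that $\sigma(G_N)$ fixes $F$. Then $T(a)\in\widehat N$. Let $n$ be a power of $l$, and let $b\in N^\times$ represent $T(a)$ modulo $n$. By compactness, it suffices to show that $b$ lies in the subgroup of $N^\times/N^{\times n}$ generated by the $\tau a$. Since $\sqrt{-1}\in N$, we have $H^1(G(N(\mu_n)/N),\mu_n)=0$. So it is enough to prove this after adjoining $\mu_n$ to $F$ and $N$, and we assume $\mu_n\subset F$.

Let $N'$ be generated over $N$ by the $n$-th roots of all the $\tau a$. It is Galois over $\Q$, and by Kummer theory we must show that $b^{1/n}\in N'$. Let $\Sigma$ be a finite set of prime numbers, containing $l$, outside which $a$ and $b$ are units. By Chebotarev's theorem, it suffices to prove that if $p\notin\Sigma$ splits completely in $N'$, then $b$ is an $n$-th power at every prime of $N$ above $p$.

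Choose a prime $\p$ of $N'$ above $p$. There is a prime $\p'$ of $N'$, above a completely split prime $p'\notin\Sigma\cup\{p\}$, with the same Frobenius element as $\p$ in $N'(q^{1/n}:q\in\Sigma)/N'$. The quotient of power residue symbols
\[
x\longmapsto\Big(\frac x\p\Big)_n\Big(\frac x{\p'}\Big)_n^{-1}
\]
is a Dirichlet character modulo $pp'$. It cuts out a cyclic field $C$ of degree $n$ which is totally ramified at $p$, and in which every $q\in\Sigma$ splits completely.

The element $a$ is a local norm from $CF/F$ everywhere. Indeed, this extension splits above $\Sigma$ and at infinity, $a$ is an $n$-th power above $p$ and $p'$, and elsewhere $a$ is a unit and the extension is unramified. By Hasse's norm theorem, $a$ is a norm from $CF$. So its class in $H^1(G(M^{(l)}/F),\mu_n)$ is a corestriction from $G(M^{(l)}/CF)$.

Since $\chi\circ\sigma=\chi$, the inverse image of this subgroup in $G_N$ is $G_{CN}$. Both subgroups have index $n$, because $p$ is unramified in $N$. Therefore pull-back by $\sigma$ commutes with corestriction, and $b$ is a norm from $CN$ up to an $n$-th power. Above $p$, the extension $CN/N$ is totally and tamely ramified of degree $n$. A unit which is a local norm is then an $n$-th power, as required.
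\end{proof}

We let $G_K$ act on $\cE(M)$ by $g*\tau=g\tau\sigma(g)^{-1}$. The fixed points are the embeddings which induce $\sigma$ on $M$.

\begin{theorem}\label{measure}
There is a unique measure $\nu$ on $\cE(M)$ such that $T(a)=\nu\cdot a$ for all $a\in M^\times$. It is $G_K$-invariant, and $\int\chi_l\,d\nu=1$.
\end{theorem}
\begin{proof}
Fix $F$ and $N$ as at the start of the previous proof. For each generic $b\in F^\times$ there is a unique function $\nu_b$ on $\cE(F)$ with $T(b)=\nu_b\cdot b$. Suppose that $b$ is $q$-generic and that $a\in F^\times$ is a unit above $q$. Then $ab$ is $q$-generic, and $T(a)$ has valuation zero above $q$ by Proposition \ref{span}. Comparing valuations in $T(ab)=T(a)+T(b)$ gives $\nu_{ab}=\nu_b$. Hence $T(a)=\nu_b\cdot a$.

Fix a generic $a_0$. Given $a$, we can choose $q$ such that both $a$ and $a_0$ are units above $q$. Then $\nu_b=\nu_{a_0}$, so $T(a)=\nu_{a_0}\cdot a$. Put $\nu_F=\nu_{a_0}$. By Lemma \ref{generic}, these functions are unique, and compatible as $F$ grows.

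For $g\in G_K$ we have $T(\sigma(g)a)=gT(a)$, so uniqueness gives the invariance. If $\zeta$ is a root of unity of order $l^n$, its Kummer cocycle factors through $\chi$, so $T(\zeta)=[\zeta]$. As $[\zeta]$ has order $l^n$, this gives $\int\chi_l\,d\nu\equiv1\pmod{l^n}$.
\end{proof}

We call $\nu$ the \emph{measure of $\sigma$}. By \eqref{transport}, the measure of $\tau^*$ is $\chi_l(\tau)^{-1}\delta_\tau$, where $\delta_\tau$ is the unit mass at $\tau|_M$.

\begin{proposition}\label{determines}
Let $\sigma,\sigma':G_K\to G(M^{(l)}/L)$ be compatible with $\chi$. If they have the same projection to $G(M/L)$ and the same measure, they are conjugate by an element of $A_l=G(M^{(l)}/M)$.
\end{proposition}
\begin{proof}
Identify $A_l$ with $\Hom(M^\times,\Z_l(1))$. The group $G_K$ acts on it through $\sigma$, by $(gx)(a)=\chi_l(g)x(\sigma(g)^{-1}a)$. Write $\sigma'(g)=c(g)\sigma(g)$, where $c:G_K\to A_l$ is a cocycle. On a small open subgroup, $g\mapsto c(g)(a)$ represents $T_{\sigma'}(a)-T_\sigma(a)=0$. So there is a unique $x(a)\in\Z_l(1)$ with $c(g)(a)=(1-\chi_l(g))x(a)$ for all $g$ near $1$. By uniqueness, $x$ is a homomorphism, so $x\in A_l$. After conjugating $\sigma$ by $x$, we may assume that for each $a$ we have $c(g)(a)=0$ for all $g$ near $1$.

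Now fix any $g$ and $a$, and choose $h$ sufficiently near $1$ with $\chi_l(h)\ne1$. The cocycle relation gives
\[
\chi_l(h)\,c(g)(a)=c(hg)(a)=c(g\cdot g^{-1}hg)(a)=c(g)(a).
\]
Hence $c=0$.
\end{proof}

\section{Existence and uniqueness in the pro-$l$ Hom-Form}

Throughout this section, $E/L$ is a Galois extension containing $\Q^{\ab}$. We locate the support of the measure using a Sylow subgroup.

\begin{lemma}\label{unique}
Let $\sigma:G_K\to G(E^{(l)}/L)$ be a homomorphism, $S$ an $l$-Sylow subgroup of $G_K$, and $S'$ an open subgroup of $S$. At most one $\tau\in\cE(E^{(l)})$ satisfies $g\tau=\tau\sigma(g)$ for all $g\in S'$.
\end{lemma}
\begin{proof}
Let $\tau,\tau'$ be two such embeddings, and $F\subset E$ a number field. Choose a Galois number field $N\supseteq KF$ such that $\sigma(G_N)$ fixes $F$ and $S\cap G_N\subseteq S'$. For $a\in F^\times$, \eqref{transport} gives
\begin{equation}\label{twococycles}
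\chi_l(\tau)^{-1}\kappa_{\tau\mathbf a}(g)=\chi_l(\tau')^{-1}\kappa_{\tau'\mathbf a}(g)
\end{equation}
for $g\in S\cap G_N$. This is an $l$-Sylow subgroup of $G_N$, so restriction to it is injective on $\widehat N$. Thus $\chi_l(\tau)^{-1}[\tau a]=\chi_l(\tau')^{-1}[\tau'a]$. By Lemma \ref{generic}, $\tau=\tau'$ on $F$, and hence on $E$.

Now $\tau'\mathbf a$ and $\tau\mathbf a$ differ by some $\zeta\in\Z_l(1)$, and \eqref{twococycles} says that $(\chi_l(g)-1)\zeta=0$ for $g\in S\cap G_N$. So $\zeta=0$. The $l$-power roots of elements of $E$ generate $E^{(l)}$, so $\tau=\tau'$.
\end{proof}

\begin{proposition}\label{support}
Let $M/L$ be Galois with $M\supseteq E^{(l)}$, and let $\sigma:G_K\to G(M^{(l)}/L)$ satisfy $\chi\circ\sigma=\chi$. Then a unique embedding $\tau$ induces $\sigma$ on $E^{(l)}$, and the measure $\nu$ of $\sigma$ is supported on the extensions of $\tau$ to $M$.
\end{proposition}
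\begin{proof}
Let $S$ be an $l$-Sylow subgroup of $G_K$. Let $Y\subseteq\cE(M)$ be an open and closed set whose points all have infinite $S$-orbits. We claim that $\nu(Y)=0$. The stabiliser $S'$ of $Y$ in $S$ is open, and $Y$ is an inverse limit of finite $S'$-sets $Y_i$. For given $n$, the sets of points of $Y_i$ whose orbits have fewer than $l^n$ elements form an inverse system with empty limit. So for some $i$, every orbit in $Y_i$ has cardinality divisible by $l^n$. By invariance, $l^n$ divides $\nu(Y)$. This proves the claim.

The support of $\nu$ is non-empty, since $\int\chi_l\,d\nu=1$. By the claim, it lies in the closure of the set of points with finite $S$-orbit. By Lemma \ref{unique}, all these points have the same restriction $\tau$ to $E^{(l)}$. The support is $G_K$-stable, so $\tau$ is fixed by $G_K$. Uniqueness follows from Lemma \ref{unique}.
\end{proof}

\begin{theorem}\label{prol}
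For a homomorphism $\sigma:G_K\to G(E^{(l,2)}/L)$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is induced by an embedding of $E^{(l,2)}$;
\item $\sigma$ is open;
\item the $l$-Sylow subgroup of $\chi(\sigma(G_K))$ is not topologically finitely generated.
\end{enumerate}
The embedding in \textup{(1)} is unique.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Uniqueness is Lemma \ref{unique} with $E^{(l)}$ in place of $E$.

Assume (3). Choose a Galois number field $K'\supseteq K$ such that $\sigma(G_{K'})$ fixes $\sqrt{-1}$. Condition (3) also holds for $\sigma'=\sigma|_{G_{K'}}$. Since $M_0^{(l)}\subseteq E^{(l,2)}$, Theorem \ref{cyclotomic} gives $\chi\circ\sigma'=\chi$. Apply Proposition \ref{support} with $M=E^{(l)}$. It gives an embedding $\tau$ which induces $\sigma'$ on $M$, and shows that the measure $\nu$ of $\sigma'$ is a multiple of $\delta_\tau$. As $\int\chi_l\,d\nu=1$, we have $\nu=\chi_l(\tau)^{-1}\delta_\tau$.

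Extend $\tau$ to $E^{(l,2)}$. By Proposition \ref{determines}, $\sigma'$ and $\tau^*$ are conjugate under $G(E^{(l,2)}/M)$. After changing the extension, we have $\sigma'=\tau^*$. For $g\in G_K$, the embedding $g\tau\sigma(g)^{-1}$ also induces $\sigma'$, because $G_{K'}$ is normal in $G_K$. By uniqueness it equals $\tau$, so $\tau$ induces $\sigma$.
\end{proof}

\begin{remark}\label{onestep}
The theorem is false with $E^{(l)}$ in place of $E^{(l,2)}$. Take $E=L\Q^{\ab}$, $\Pi=G(E^{(l)}/L)$ and $A_l=G(E^{(l)}/E)$, and choose $g\in\Pi\setminus A_l$. Then $c(x)=gxg^{-1}x^{-1}$ is a cocycle with values in $A_l$. The endomorphism $x\mapsto c(x)^lx$ of $\Pi$ is the identity on $\Pi/A_l$ and acts on $A_l$ by $1+l(g-1)$, so it is an automorphism. Its measure is $(1-l)\delta_1+l\chi_l(g)\delta_{g^{-1}}$. The support has two points, so no embedding induces it.
\end{remark}

\section{Twists of the maximal $m$-step solvable Galois group}

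From now on $m\ge3$, and we write
\[
G=G_L^m,\quad E=L_{m-2},\quad M=L_{m-1},\quad B=G(M/E),\quad A=G(L_m/M).
\]
Then $A=\prod_lA_l$ with $A_l=G(M^{(l)}/M)$. A homomorphism $G_K\to G$ compatible with $\chi$ has a measure $\nu_l$ on $\cE(M)$ for each $l$.

Let $B_{l'}=G(M/E^{(l)})$ be the prime-to-$l$ part of $B$. We have
\[
\Z_l[[B_{l'}]]=\prod_\xi\Z_l[\xi],\qquad A_l=\prod_\xi A_{l,\xi},
\]
where $\xi$ runs over the characters of $B_{l'}$ up to conjugacy over $\Q_l$. Put $R_l=\prod_{\xi\ne1}A_{l,\xi}$. As $M/E^{(l)}$ has degree prime to $l$, the group of coinvariants $A_l/R_l$ is $G(ME^{(l,2)}/M)$. Thus $R=G(L_m/L_m^\natural)$ equals $\prod_lR_l$, and it is a module over the ring $\cZ$ of the Introduction.

We regard $u\in\cZ$ as a family of elements $u_l\in\Z_l[[B_{l'}]]$ with component $1$ at the trivial character. In other words, $u_l$ is a measure of total mass $1$ on $B_{l'}$. Let $\check u_l$ be its image under $b\mapsto b^{-1}$.

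\begin{lemma}
The subgroup $R$ has a closed complement $H$ in $G$.
\end{lemma}
\begin{proof}
The group $G/\prod_lA_{l,1}$ is the fibre product over $G(M/L)$ of extensions $\Pi_l$ of $G(M/L)$ by $R_l$. It suffices to split each $\Pi_l$, and to take for $H$ the inverse image of the resulting section. By the Schur--Zassenhaus theorem, $B_{l'}$ lifts to $\Pi_l$, and the lifts are conjugate under $R_l$. So the normaliser of a lift maps onto $G(M/L)$. It meets $R_l$ in $R_l^{B_{l'}}=0$.
\end{proof}

Fix $H$. The stabiliser $G_u$ of $u\in\cZ$ contains $G(L_m/E)$, and multiplication by $u$ on $R$ commutes with $G_u$. So $t_u(rh)=(ur)h$ is an endomorphism of $G_u$. It is the identity modulo $R$, and it is an automorphism if $u\in\cZ^\times$.

\begin{proposition}\label{twist}
Let $\tau\in\cE(L_m)$ satisfy $\tau(L)\subseteq K$, and let $u\in\cZ$ be fixed by $\tau^*(G_K)$.
\begin{enumerate}
\item The measure $\nu_l$ of $t_u\circ\tau^*$ is $\chi_l(\tau)^{-1}$ times the image of $\check u_l$ under $b\mapsto\tau|_M\circ b$.
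\item The homomorphism $t_u\circ\tau^*$ is open if and only if $u\in\cZ^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F\subset M$ be a finite Galois extension of $L$, large enough that $G'=G(L_m/F)$ lies in $G_u$. Let $n$ be a power of $l$, and put
\[
W=H^1(G',\mu_n)=F^\times/F^{\times n}.
\]
Write $W=W_1\oplus W'$, where $W_1=W^{B_{l'}}$ and $W'$ is the sum of the other isotypic components for $B_{l'}$. The map $t_u$ commutes with conjugation by $H\cap G(L_m/E)$, which maps onto $B$. So pull-back by $t_u$ preserves $W_1$ and $W'$.

The classes in $W_1$ restrict to zero on $R$, because $\Hom(R,\mu_n)^{B_{l'}}=0$. They come from $G'/R$, so $t_u$ fixes them. Next, the kernel of $W\to\Hom(A,\mu_n)$ is $H^1(G(M/F),\mu_n)$. The group $B_{l'}$ acts trivially on this kernel: its commutators with $G(M/F)$ lie in $B_{l'}\cap G(M/F)$, where every cocycle vanishes. Hence restriction gives an injection
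\begin{equation}\label{Winj}
W'\hookrightarrow\Hom(R_l,\mu_n).
\end{equation}
On the target, $t_u$ acts by $\phi\mapsto\phi\circ u_l=\check u_l\phi$. So pull-back by $t_u$ is multiplication by $\check u_l$ on all of $W$, and therefore on $\widehat F$. With \eqref{transport}, this proves (1).

If $u$ is a unit, $t_u$ is an automorphism of the open subgroup $G_u$, so $t_u\circ\tau^*$ is open. Otherwise the component of $u$ at some $(l,\xi)$ is divisible by $l$. Take $n=l$, and enlarge $F$ so that $\xi$ factors through the image of $B_{l'}$ in $G(F/L)$. Valuations at completely split primes show that $W$ has free $\F_l[G(F/L)]$-modules of every finite rank as quotients. So its $\xi^{-1}$-component is infinite, and $A_{l,\xi}/lA_{l,\xi}$ is infinite by \eqref{Winj}. Thus $uR$ has infinite index in $R$. The image of $t_u$ lies in $(uR)H$, so it is not open.
\end{proof}

\section{The exact $m$-step Hom-Form}

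We keep the notation of Section 5. We first find the embedding, and then the twist.

\begin{theorem}\label{natural}
Let $\sigma:G_K\to G_L^m$ be a homomorphism. Assume either that $m\ge3$ and $\sigma$ is open, or that $m\ge4$ and $\chi\circ\sigma$ is open. Then a unique embedding induces $\sigma$ on $L_m^\natural$.
\end{theorem}
\begin{proof}
By Theorem \ref{prol}, for every $l$ a unique embedding $\tau_l$ induces $\sigma$ on $E^{(l,2)}$. In particular $\chi\circ\sigma=\chi$. Since $G(L_m^\natural/E)=\prod_lG(E^{(l,2)}/E)$, it remains to show that the $\tau_l$ agree on $E$. If $m\ge4$, then $E$ is the composite of the fields $L_{m-3}^{(r)}$ for all primes $r$, and Lemma \ref{unique} applies to each of them.

Let $m=3$, with $\sigma$ open. Let $X_l\subseteq\cE(M)$ be the set of extensions of $\tau_l|_{E^{(l)}}$. It supports $\nu_l$, by Proposition \ref{support}. Take $\tau\in X_l$ and $g\in G_{K^{\ab}}$. Both $\tau^*(g)$ and $\sigma(g)|_M$ lie in the abelian group $B$. So $g$ acts on $X_l=\tau B_{l'}$ by right translation by $z=\tau^*(g)\sigma(g)^{-1}\in B$. The invariance of $\nu_l$ gives $T(za)=T(a)$ for all $a\in M^\times$. Since $\sigma$ is open, pull-back by $\sigma$ on $H^1(\,\cdot\,,\Z_l(1))$ is a restriction to an open subgroup followed by an inflation, so it is injective. Hence $[za]=[a]$ for all $a$, and $z=1$ by Lemma \ref{generic}. We have shown that
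\[
g\tau=\tau\sigma(g)\ \text{ on }M\qquad(g\in G_{K^{\ab}},\ \tau\in X_l).
\]

Now let $r$ be another prime, $\tau\in X_l$ and $\tau'\in X_r$. Let $F\subset E$ be a number field, and $N\supseteq KF$ a Galois number field such that $\sigma(G_N)$ fixes $F$. For $a\in F^\times$, the identity \eqref{twococycles} holds for $g\in G_{N^{\ab}}$. The difference $c$ of its two sides is therefore a cocycle on the abelian group $G_N^{\ab}$. It satisfies $(\chi_l(h)-1)c(g)=(\chi_l(g)-1)c(h)$, so its class is killed by a non-zero element of $\Z_l$. Thus $\chi_l(\tau)^{-1}[\tau a]$ and $\chi_l(\tau')^{-1}[\tau'a]$ have the same valuations. By Lemma \ref{generic}, $\tau=\tau'$ on $F$. Hence $\tau_l=\tau_r$ on $E$.
\end{proof}

\begin{theorem}\label{main}
Let $m\ge3$. Consider the pairs $(\tau,u)$, where $\tau:L_m\hookrightarrow K_m$ satisfies $\tau(L)\subseteq K$ and $u\in\cZ^\times$ is fixed by $\tau^*(G_K)$. The map $(\tau,u)\mapsto t_u\circ\tau^*$ is a bijection from the set of these pairs onto the set of open homomorphisms $G_K^m\to G_L^m$.
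\end{theorem}
\begin{proof}
Each $t_u\circ\tau^*$ is open by Proposition \ref{twist}(2). Conversely, let $\sigma$ be open, and extend the embedding of Theorem \ref{natural} to some $\tau\in\cE(L_m)$. Since $\tau(L)\subseteq K$, we have $\tau(L_m)\subseteq K_m$.

By Proposition \ref{support}, the measure $\nu_l$ of $\sigma$ is supported on $\tau|_M\circ B_{l'}$. Define $u_l\in\Z_l[[B_{l'}]]$ by requiring $\chi_l(\tau)\nu_l$ to be the image of $\check u_l$ under $b\mapsto\tau b$. As $\chi_l$ is trivial on $B$ and $\int\chi_l\,d\nu_l=1$, the total mass of $u_l$ is $1$. So $u=(u_l)$ lies in $\cZ$. On $M$ we have
\[
g*(\tau b)=\tau\circ\tau^*(g)\,b\,\tau^*(g)^{-1},
\]
so the invariance of the $\nu_l$ says that $\tau^*(G_K)$ fixes $u$.

By Proposition \ref{twist}(1), $\sigma$ and $t_u\circ\tau^*$ have the same measures. They also have the same projection to $G(M/L)$. By Proposition \ref{determines}, applied for every $l$, they are conjugate by some $x\in A$. In particular $t_u\circ\tau^*$ is open, so $u$ is a unit. Writing $x=t_u(y)$ with $y\in A$, we obtain
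\[
\sigma=x\,(t_u\circ\tau^*)\,x^{-1}=t_u\circ(\tau y^{-1})^*.
\]

Finally, suppose that $t_u\circ\tau^*=t_{u'}\circ\tau'^*$. Twists are the identity modulo $R$, so $\tau=\tau'$ on $L_m^\natural$ by Theorem \ref{natural}. Comparing measures gives $u=u'$. Hence $\tau^*=\tau'^*$, and Lemma \ref{unique}, applied to every $M^{(l)}$, gives $\tau=\tau'$.
\end{proof}

The field in Theorem \ref{natural} cannot be enlarged.

\begin{proposition}\label{maximal}
Let $m\ge3$, and let $\Omega/L$ be Galois with $L_m^\natural\subsetneq\Omega\subseteq L_m$. There are a number field $K$ and an open homomorphism $G_K^m\to G_L^m$ which no embedding induces on $\Omega$.
\end{proposition}
\begin{proof}
The quotient $\bar R=G(\Omega/L_m^\natural)$ of $R$ has a non-zero component at some $(l,\xi)$ with $\xi\ne1$. Choose $b$ with $\xi(b)\neq1$. Let $u\in\cZ^\times$ have component $\xi(b)$ at $(l,\xi)$, and $1$ elsewhere. Its stabiliser $G_u$ is open. Let $K$ be the fixed field of $G_u$, and let $\sigma$ be the restriction map $G_K\to G_u$ followed by $t_u$.

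An embedding which induces $\sigma$ on $\Omega$ is the identity on $L_m^\natural$, by uniqueness. So it lies in the abelian group $\bar R$, and conjugation by it is trivial on $\bar R$. Then $u$ acts trivially on $\bar R$. This is impossible, since $\xi(b)-1$ is a unit of $\Z_l[\xi]$.
\end{proof}

\begin{corollary}
Let $m\ge3$. Every open endomorphism of $G_L^m$ is an automorphism, and
\[
\Out(G_L^m)\cong(\cZ^\times)^{G_L^m}\rtimes\Aut(L).
\]
In particular, $\Out(G_\Q^m)$ is an uncountable abelian group.
\end{corollary}
\begin{proof}
Take $K=L$ in Theorem \ref{main}. Then $\tau(L)=L$, so $\tau^*$ is an automorphism, $u$ is fixed by $G$, and $t_u$ is an automorphism of $G$. By the uniqueness in Theorem \ref{natural}, $t_u\circ\tau^*\mapsto(\tau|_L)^{-1}$ defines a homomorphism $\Out(G)\to\Aut(L)$. The automorphisms $\tau^*$ give a section. The kernel consists of the classes of the $t_u$. We have $t_ut_{u'}=t_{uu'}$, and by Theorem \ref{main}, $t_u$ is inner only for $u=1$. For the last assertion, observe that $(\cZ^\times)^G$ contains $\prod_l\Z_l^\times$.
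\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.

\bibitem{CS} A. Corato and M. Sa\"idi, \emph{The $m$-step solvable Hom-form of birational anabelian geometry for number fields}, arXiv:2307.07834.

\bibitem{Em} M. Emsalem, \emph{Sur les id\'eaux dont l'image par l'application d'Artin dans une $\Z_p$-extension est triviale}, J. Reine Angew. Math. \textbf{382} (1987), 181--198.

\bibitem{Ho} Y. Hoshi, \emph{Homomorphisms of global solvably closed Galois groups compatible with cyclotomic characters}, preprint RIMS-1955, 2021.

\bibitem{KS} I. Karshon and M. Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.

\bibitem{Mak} A. Maksoud, \emph{On the rank of Leopoldt's and Gross's regulator maps}, arXiv:2201.08203.

\bibitem{Mao} Y. Mao, \emph{Open homomorphisms between $m$-step solvable Galois groups of number fields}, arXiv:2611.24495.

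\bibitem{MS} Y. Mao and M. Sa\"idi, \emph{Open homomorphisms between $m$-step solvable Galois groups compatible with the cyclotomic characters}, arXiv:2512.13312.

\bibitem{Neu} J. Neukirch, \emph{Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}, Invent. Math. \textbf{6} (1969), 296--314.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{OAI} OpenAI, \emph{Open homomorphisms of global solvably closed Galois groups}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{Roy} D. Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory \textbf{41} (1992), 22--47.

\bibitem{ST} M. Sa\"idi and A. Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, J. Reine Angew. Math. \textbf{789} (2022), 153--186.

\bibitem{U1} K. Uchida, \emph{Isomorphisms of Galois groups}, J. Math. Soc. Japan \textbf{28} (1976), 617--620.

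\bibitem{U2} K. Uchida, \emph{Homomorphisms of Galois groups of solvably closed Galois extensions}, J. Math. Soc. Japan \textbf{33} (1981), 595--604.

\end{thebibliography}
\end{document}
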